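\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{Property Testing of Curve Similarity via Upper Envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main results of Afshani, Buchin, Driemel, Richter and Wong on testing the discrete Fréchet distance. The input is the $n\times n$ free space matrix of two curves, which is assumed to be $t$-local, and a query reveals one row or column. If $t$ is known, then $O(\frac t\eps\log\frac t\eps)$ queries distinguish similar curves from curves that are $\eps$-far from similar. We derive this from one geometric fact: the upper envelope of a few zero-cost paths that together meet most rows and columns is a cheap coupling. The case of unknown $t$ then follows by a black-box reduction to the case of known $t$. The reduction uses $O(t^2\log n\cdot\frac{\log\log t}{\eps})$ queries, which removes the cubic term from the earlier bound of $O((t^3+t^2\log n)\frac{\log\log t}{\eps})$.
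\end{abstract}

\section{Introduction}

We revisit the problem of testing whether two curves are similar while looking at only a small part of them. A property tester has to accept every input that has a given property, and to reject, with good probability, every input that is far from having it. For the Fréchet distance, such a test can discard dissimilar pairs of curves before an expensive exact computation is started.

This problem was introduced by Afshani, Buchin, Driemel, Richter and Wong~\cite{ABDRW}. They identified a parameter of the free space matrix, its \emph{locality} $t$, and showed that it is small for approximate shortest paths whose edge lengths are comparable to the distance threshold. They gave two testers, one that is told the value of $t$ and one that is not. Both are easy to describe, but their analysis is long, and the second tester needs a new and more delicate version of the analysis of the first. We are not aware of any other proof of these results.

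We prove both results in the same model and under the same assumptions. Our testers perform the same basic check as those of~\cite{ABDRW}, namely whether a zero-cost path crosses a block of rows or columns. They differ in how the blocks are sampled and in how locality is verified. No result from~\cite{ABDRW}, or from any other cited work, is used in the proofs.

Several ideas come from other areas of property testing. Showing that a far input has many disjoint obstructions, and then finding one by sampling windows of many lengths, is how Alon et al.~\cite{AKNS} and Bathie and Starikovskaya~\cite{BS} test regular languages. It is also the plan followed in~\cite{ABDRW}. Trading the number of samples against their size is known as Levin's work investment strategy, see~\cite{Goldreich}. Comparing an index with its ancestors in a search tree goes back to the monotonicity tester of Ergün et al.~\cite{EKKRV}. Finally, enforcing a promise by modifying the input locally is the idea behind the filters of Ailon et al.~\cite{ACCL}, Saks and Seshadhri~\cite{SS} and, for the Lipschitz property, Jha and Raskhodnikova~\cite{JR}.

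\section{Preliminaries}

Let $P=\langle p_1,\dots,p_n\rangle$ and $Q=\langle q_1,\dots,q_n\rangle$ be curves in a metric space with distance $d$, and let $\delta>0$. Write $[n]=\{1,\dots,n\}$. The \emph{free space matrix} $M$ has $M[i,j]=0$ if $d(p_i,q_j)\le\delta$, and $M[i,j]=1$ otherwise. The entry $(i,j)$ lies in column $i$ and row $j$. Columns are numbered from left to right and rows from bottom to top. Everything below holds for arbitrary $n\times n$ matrices of zeros and ones.

A \emph{path} is a nonempty sequence of entries in which every step adds $(1,0)$, $(0,1)$ or $(1,1)$. Its \emph{cost} is the number of one-entries on it, and it is \emph{free} if its cost is zero. In particular, a single zero-entry is a free path. A \emph{coupling} is a path from $(1,1)$ to $(n,n)$. The \emph{discrete Fréchet distance} of $P$ and $Q$ is at most $\delta$ exactly if $M$ has a free coupling. The next two definitions are from~\cite{ABDRW}.

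\begin{definition}[$t$-local]
For $t\ge1$, the matrix $M$ is \emph{$t$-local} if any two zero-entries $(i,j)$ and $(i',j')$ satisfy
\[|j-j'|\le t\,(2+|i-i'|)\qquad\text{and}\qquad|i-i'|\le t\,(2+|j-j'|).\]
\end{definition}

\begin{definition}[Permeability]
A \emph{block} is a nonempty interval of columns or of rows. It is \emph{permeable} if some free path meets each of its columns (resp.\ rows), and \emph{impermeable} otherwise.
\end{definition}

A block that contains an impermeable block is itself impermeable. If $M$ has a free coupling, then every block is permeable. Inside $O(\cdot)$, all logarithms are taken to be at least $1$.

\section{Problem definition and results}

\subsection{The basic problem}

We use the model of~\cite{ABDRW}. A \emph{query} names one row or column of $M$ and returns the positions of its zero-entries. For $0<\eps<2$, we call $M$ \emph{$\eps$-far} if every coupling costs more than $\eps n$. In this case the curves are called \emph{$(\eps,\delta)$-far}.

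\begin{definition}[Fréchet-tester]
A \emph{Fréchet-tester} is a randomized algorithm that receives $n$, $\eps$ and query access to $M$. It always answers ``yes'' if $M$ has a free coupling, and it answers ``no'' with probability at least $\frac45$ if $M$ is $\eps$-far.
\end{definition}

\subsection{Main results}

Suppose that $M$ is $t$-local. If $t$ is known, we obtain a Fréchet-tester with $O(\frac t\eps\log\frac t\eps)$ queries (Theorem~\ref{thm:known}), which is the bound of~\cite[Section~4]{ABDRW}. If $t$ is unknown, we obtain one with $O(t^2\log n\cdot\frac{\log\log t}{\eps})$ queries (Theorem~\ref{thm:unknown}). This implies the bound $O((t^3+t^2\log n)\frac{\log\log t}{\eps})$ of~\cite[Section~5]{ABDRW}. Both of our query bounds hold for every outcome of the random choices.

\subsection{Techniques}

The heart of the matter is that an $\eps$-far, $t$-local matrix has about $\eps n/t$ disjoint impermeable blocks. The proof in~\cite{ABDRW} dissects an optimal path. It restricts the diagonal steps of this path, cuts it into hollow and dense groups, charges the hollow groups to rows and columns without zeros, and treats the dense groups by an exchange argument with four cases.

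We do not consider an optimal path at all. If there are few disjoint impermeable blocks, then a few free paths meet almost all rows and columns. These paths may overlap, cross or be out of order, but their upper envelope is always a coupling. The envelope leaves the paths only to climb to the start of one or to move on from the end of one, and locality makes these detours short. An envelope also appears in~\cite[Section~7.3]{ABDRW}, where it is taken over all zero-entries and yields an $O(t)$-approximate tester. Taking it over a few free paths is what gives the exact result.

For unknown $t$, the approach of~\cite{ABDRW} is to test that $M$ is nearly local, and then to redo the analysis for nearly local matrices by means of second order locality and a decomposition into layers. We keep their search tree comparison and their doubling search, but apply the comparison to the entries that the first tester actually reads. If all of them pass, then the tester cannot tell $M$ from a fixed matrix that is exactly local and at least as far. So no second analysis is needed.

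\section{Testing the discrete Fréchet distance}

\subsection{The algorithm}

Algorithm~\ref{alg:block} has one integer parameter $N\ge1$. It examines $N$ random windows, where the $k$-th window has radius $N/k$. Whether a block is permeable depends only on the entries inside it, so a block of $\ell$ columns or rows can be checked with $\ell$ queries and a graph search.

\begin{algorithm}[ht]
\caption{Block-tester$(M,N)$}\label{alg:block}
\begin{enumerate}
\item \textbf{If} $n\le N$, query all columns and \textbf{return} whether $M$ has a free coupling.
\item Query columns $1$ and $n$. \textbf{If} $M[1,1]=1$ or $M[n,n]=1$, \textbf{return} ``no''.
\item \textbf{For} $k=1,\dots,N$ \textbf{do}:
\item \quad Draw $x\in[n]$ uniformly at random and let $J=\{y\in[n]:|y-x|\le N/k\}$.
\item \quad Query the columns $J$ and the rows $J$. \textbf{If} either block is impermeable, \textbf{return} ``no''.
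\item \textbf{Return} ``yes''.
\end{enumerate}
\end{algorithm}

\subsection{Envelopes and permeability}

The following lemma is the only place in this section where locality is used directly.

\begin{lemma}[Envelope Lemma]\label{lem:envelope}
Let $M$ be $t$-local, and let $U$ be a union of $m$ free paths with $(1,1),(n,n)\in U$. Suppose that $U$ misses $b_c$ columns and $b_r$ rows. Then some coupling has cost at most $t\,(6m+b_c+b_r)$.
\end{lemma}

\begin{proof}
For $i,j\in[n]$ let
\[h(i)=\max\{y:(x,y)\in U,\ x\le i\},\qquad g(j)=\min\{x:(x,y)\in U,\ y\ge j\},\]
and let $h(0)=0$. The function $h$ is nondecreasing, $h(n)=n$, and $g(j)=i$ holds exactly if $h(i-1)<j\le h(i)$. Define the \emph{envelope} column by column: in column $i$ it visits the rows $h(i-1)+1,\dots,h(i)$ if $h(i)>h(i-1)$, and only the row $h(i)$ otherwise. This is a coupling, and each of its entries has the form $(g(j),j)$ or $(i,h(i))$. Since $U$ consists of zero-entries, it suffices to count the entries of these two forms that lie outside $U$.

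Suppose that $i=g(j)$ and $(i,j)\notin U$. One of the $m$ paths contains an entry $(i,y)$ with $y>j$. Follow this path backwards from there. By the minimality of $g(j)$, all entries that we meet in rows $\ge j$ lie in column $i$. The path cannot skip a row and does not contain $(i,j)$, so it never gets down to row $j$. Hence it \emph{starts} in column $i$. Therefore the entries $(g(j),j)\notin U$ occupy at most $m$ columns.

Let $i$ be one of these columns. It contains $h(i)-h(i-1)>0$ entries of the form $(g(j),j)$, and $(i,h(i))\in U$. If $i=1$, then locality for $(1,1)$ and $(1,h(1))$ gives $h(1)-h(0)\le1+2t\le3t$. If $i>1$, choose $(x,y)\in U$ with $x<i$ and $x$ as large as possible. Then $y\le h(i-1)$, and locality gives
\[h(i)-h(i-1)\le h(i)-y\le t\,(2+i-x)=3t+t\,(i-x-1).\]
Here $i-x-1$ is the length of the run of missed columns directly to the left of column $i$. These runs are disjoint for different $i$, because each such column $i$ meets $U$. In total, at most $t\,(3m+b_c)$ entries $(g(j),j)$ lie outside $U$.

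The other form is symmetric. The reflection $(i,j)\mapsto(n+1-j,\,n+1-i)$ exchanges rows with columns and $(1,1)$ with $(n,n)$, preserves locality, and maps paths to reversed paths. It sends $(i,h(i))$ to $(g'(n+1-i),\,n+1-i)$, where $g'$ is the function $g$ of the reflected set. So at most $t\,(3m+b_r)$ entries $(i,h(i))$ lie outside $U$.
\end{proof}

\begin{lemma}[Many impermeable blocks]\label{lem:blocks}
Let $M$ be $t$-local and $\eps$-far, with $M[1,1]=M[n,n]=0$. Then there are $K>\frac{\eps n}{24t}-1$ pairwise disjoint impermeable blocks that are either all blocks of columns or all blocks of rows.
\end{lemma}

\begin{proof}
Repeatedly cut off the shortest impermeable prefix of the remaining columns, until the remainder is permeable or empty. Do the same for the rows, and let $K$ be the larger of the two numbers of blocks that were cut off.

Each block of columns that was cut off becomes permeable or empty when its last column is removed. Thus at most $K+1$ free paths meet all but at most $K$ columns. The same holds for the rows. Together with the one-entry paths at $(1,1)$ and $(n,n)$, which are free, we have $m\le2K+4$ paths and $b_c,b_r\le K$. The Envelope Lemma gives
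\[\eps n<t\,\bigl(6(2K+4)+2K\bigr)\le24t\,(K+1).\qedhere\]
\end{proof}

\subsection{Analysis of the algorithm}

A block of length $\ell$ is hit by a random center with probability $\ell/n$, and about $N/\ell$ of the windows are wide enough to cover it. So the length cancels, and we need not sort the blocks by size.

\begin{lemma}\label{lem:tester}
Algorithm~\ref{alg:block} makes $O(N\log N)$ queries, and it returns ``yes'' whenever $M$ has a free coupling. If $M$ is $t$-local and $\eps$-far, it returns ``yes'' with probability at most $\exp(2-\frac{\eps N}{24t})$.
\end{lemma}

\begin{proof}
The number of queries is at most $2+2\sum_{k=1}^N(2N/k+1)=O(N\log N)$, and every reason for returning ``no'' rules out a free coupling.

Let $M$ be $t$-local and $\eps$-far. We may assume that $N<n$ and $M[1,1]=M[n,n]=0$, since otherwise the answer is ``no''. Let $\ell_1,\dots,\ell_K$ be the lengths of the blocks from Lemma~\ref{lem:blocks}. They sum to at most $n$. If, in iteration $k$, the center $x$ falls into one of these blocks and its length is at most $N/k$, then $J$ contains that block and the algorithm returns ``no''. As the blocks are disjoint, this event has probability $\alpha_k=\frac1n\sum_{a:\,\ell_a\le N/k}\ell_a$. Block $a$ is counted for $\lfloor N/\ell_a\rfloor$ values of $k$, so
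\[\sum_{k=1}^N\alpha_k=\frac1n\sum_{a=1}^K\ell_a\Bigl\lfloor\frac N{\ell_a}\Bigr\rfloor\ge\frac1n\sum_{a=1}^K(N-\ell_a)\ge\frac{NK}n-1>\frac{\eps N}{24t}-2.\]
The centers are independent, so the probability of ``yes'' is at most $\prod_k(1-\alpha_k)\le\exp(-\sum_k\alpha_k)$.
\end{proof}

\begin{theorem}\label{thm:known}
Let $\delta>0$ and $0<\eps<2$. For curves with $n$ vertices whose free space matrix is $t$-local for a known $t$, Algorithm~\ref{alg:block} with $N=\lceil96t/\eps\rceil$ is a Fréchet-tester with $O(\frac t\eps\log\frac t\eps)$ queries.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:tester}. The error probability is at most $e^{-2}<\frac15$.
\end{proof}

\section{Locality-oblivious testing of the discrete Fréchet distance}

An answer ``no'' of Algorithm~\ref{alg:block} is correct on every matrix. If $t$ is unknown, we therefore try guesses $s=2,4,8,\dots$ for it, and the only question is when to believe an answer ``yes''.

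\subsection{Enforcing locality of the free space matrix}

Fix a binary search tree on $[n]$ of height $O(\log n)$. Let $A(i)$ be the set of ancestors of $i$, including $i$ itself.

\begin{observation}\label{obs:tree}
For $u\le v$, the following holds.
\begin{enumerate}
\item[(i)] Some $a\in A(u)\cap A(v)$ satisfies $u\le a\le v$.
\item[(ii)] The union of the sets $A(i)$ over $u\le i\le v$ has at most $v-u+O(\log n)$ elements.
\end{enumerate}
\end{observation}

\begin{proof}
For (i), take the lowest common ancestor. For (ii), note that every subtree is an interval. So an ancestor of $i\in[u,v]$ that lies outside $[u,v]$ belongs to $A(u)$ or to $A(v)$.
\end{proof}

\begin{definition}[Trusted entries]
A zero-entry $(i,j)$ of $M$ is \emph{$s$-trusted} if
\begin{itemize}
\item every column $a\in A(i)$ contains a zero-entry, and all of its zero-entries $(a,y)$ satisfy $|j-y|\le s\,(2+|i-a|)$, and
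\item every row $b\in A(j)$ contains a zero-entry, and all of its zero-entries $(x,b)$ satisfy $|i-x|\le s\,(2+|j-b|)$.
\end{itemize}
Let $M^{(s)}$ be the matrix obtained from $M$ by turning every zero-entry that is not $s$-trusted into a one-entry.
\end{definition}

The matrix $M^{(s)}$ appears only in the analysis. The calculation in the next proof is the one that underlies the locality tester of~\cite[Section~5.1]{ABDRW}.

\begin{lemma}[Filter Lemma]\label{lem:filter}
For every matrix $M$ and every $s\ge1$, the matrix $M^{(s)}$ is $2s$-local. If $M$ is $\eps$-far, then so is $M^{(s)}$.
\end{lemma}

\begin{proof}
Let $(i,j)$ and $(i',j')$ be $s$-trusted. Choose $a\in A(i)\cap A(i')$ between $i$ and $i'$. Column $a$ of $M$ contains a zero-entry $(a,y)$, and
\[|j-j'|\le|j-y|+|y-j'|\le s\,(4+|i-a|+|a-i'|)\le2s\,(2+|i-i'|).\]
The bound on $|i-i'|$ follows in the same way from the rows. Finally, turning zeros into ones cannot make a coupling cheaper.
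\end{proof}

\subsection{The combined algorithm}

Algorithm~\ref{alg:oblivious} believes an answer ``yes'' if every zero-entry on which it was based is trusted. The queries in Line~5 provide all the information that is needed to decide this.

\begin{algorithm}[ht]
\caption{Oblivious-tester$(M,\eps)$}\label{alg:oblivious}
\begin{enumerate}
\item \textbf{For} $r=1,2,\dots$ \textbf{do}:
\item \quad $s\gets2^r$ and $N_r\gets\lceil96s\,(3+\ln r)/\eps\rceil$.
\item \quad Run Block-tester$(M,N_r)$. \textbf{If} it answers ``no'', \textbf{return} ``no''.
\item \quad $Z\gets$ the set of zero-entries in the rows and columns queried in Line~3.
\item \quad Query the columns $\bigcup_{(i,j)\in Z}A(i)$ and the rows $\bigcup_{(i,j)\in Z}A(j)$.
\item \quad \textbf{If} one of them contains no zero-entry, \textbf{return} ``no''.
\item \quad \textbf{If} every entry of $Z$ is $s$-trusted, \textbf{return} ``yes''.
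\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:unknown}
Let $\delta>0$ and $0<\eps<2$. Algorithm~\ref{alg:oblivious} is a Fréchet-tester for curves with $n$ vertices. If their free space matrix is $t$-local, it makes $O(t^2\log n\cdot\frac{\log\log t}{\eps})$ queries, without being given $t$.
\end{theorem}

\begin{proof}
Let $M$ be $t$-local, as every matrix is for $t=n$. If a round with $s\ge t$ gets past Line~6, then all entries of $Z$ are $s$-trusted by locality. So the algorithm stops by round $R=\max\{1,\lceil\log_2t\rceil\}$. If $M$ has a free coupling, then neither Line~3 nor Line~6 returns ``no'', and the answer is ``yes''.

Now let $M$ be $\eps$-far, and suppose that round $r$ returns ``yes''. Then $M$ and $M^{(s)}$ agree on every row and column queried in Line~3 of this round. With the same random choices, Block-tester$(M^{(s)},N_r)$ would therefore have answered ``yes'' as well. The matrix $M^{(s)}$ does not depend on these choices, and it is $2s$-local and $\eps$-far by the Filter Lemma. By Lemma~\ref{lem:tester}, round $r$ thus returns ``yes'' with probability at most
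\[\exp\Bigl(2-\frac{\eps N_r}{48s}\Bigr)\le\frac{e^{-4}}{r^2}.\]
The sum over all $r$ is less than $\frac15$.

It remains to count the queries of round $r$. If $n\le N_r$, there are at most $3n\le3N_r$ of them. Otherwise, Line~3 reads at most $2N_r+2$ blocks of total length $O(N_r\log N_r)$. By $t$-locality, the zero-entries in a block of $\ell$ columns lie within $2t\ell+1$ consecutive rows, and the same holds with rows and columns exchanged. By Observation~\ref{obs:tree}(ii), a block of length $\ell$ thus causes $O(t\ell+\log n)$ queries in Line~5. The round then makes $O(tN_r\log N_r+N_r\log n)$ queries. In both cases, the number of queries is $O(tN_r\log n)$. Since $\sum_{r\le R}N_r=O(\frac{t\log\log t}{\eps})$, the theorem follows.
\end{proof}

\section{Conclusions}

Both Fréchet-testers rest on the Envelope Lemma. It supplies the impermeable blocks for the first tester (Theorem~\ref{thm:known}), and the Filter Lemma carries the guarantee over to matrices of unknown locality (Theorem~\ref{thm:unknown}). The extensions in~\cite{ABDRW} to other edge lengths and to the continuous Fréchet distance call a discrete tester as a subroutine, and we have not revisited those reductions.

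Two questions remain open here. First, Algorithm~\ref{alg:block} is non-adaptive. For some regular languages, a logarithmic factor is necessary for non-adaptive testers but can be avoided by adaptive ones~\cite{BS,BFM}, and it would be interesting to know whether the factor $\log\frac t\eps$ behaves in the same way. Second, Algorithm~\ref{alg:oblivious} loses a factor of $t$ because it checks every zero-entry that it sees. A more selective check might avoid this loss.

\begin{thebibliography}{9}

\bibitem{ABDRW}
P.~Afshani, M.~Buchin, A.~Driemel, M.~Richter, and S.~Wong.
Property testing of curve similarity.
In \emph{ESA 2025}, LIPIcs 351, article 84, 2025.
Section numbers refer to the full version, arXiv:2502.17277.

\bibitem{ACCL}
N.~Ailon, B.~Chazelle, S.~Comandur, and D.~Liu.
Property-preserving data reconstruction.
\emph{Algorithmica}, 51(2):160--182, 2008.

\bibitem{AKNS}
N.~Alon, M.~Krivelevich, I.~Newman, and M.~Szegedy.
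Regular languages are testable with a constant number of queries.
\emph{SIAM Journal on Computing}, 30(6):1842--1862, 2001.

\bibitem{BFM}
G.~Bathie, N.~Fijalkow, and C.~Mascle.
The trichotomy of regular property testing.
In \emph{ICALP 2025}, LIPIcs 334, article 141, 2025.
We refer to the full version, arXiv:2504.19152.

\bibitem{BS}
G.~Bathie and T.~Starikovskaya.
Property testing of regular languages with applications to streaming property testing of visibly pushdown languages.
In \emph{ICALP 2021}, LIPIcs 198, article 119, 2021.

\bibitem{EKKRV}
F.~Ergün, S.~Kannan, R.~Kumar, R.~Rubinfeld, and M.~Viswanathan.
Spot-checkers.
\emph{Journal of Computer and System Sciences}, 60(3):717--751, 2000.

\bibitem{Goldreich}
O.~Goldreich.
\emph{Introduction to Property Testing}.
Cambridge University Press, 2017.

\bibitem{JR}
M.~Jha and S.~Raskhodnikova.
Testing and reconstruction of Lipschitz functions with applications to data privacy.
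\emph{SIAM Journal on Computing}, 42(2):700--731, 2013.

\bibitem{SS}
M.~Saks and C.~Seshadhri.
Local monotonicity reconstruction.
\emph{SIAM Journal on Computing}, 39(7):2897--2926, 2010.

\end{thebibliography}

\end{document}
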